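# Phase diffusion of noisy limit cycles up to the escape time, and on all time scales in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomin, Poquet and Shapira proved that the phase of a stable limit cycle perturbed by noise of size $\varepsilon$ behaves like a Brownian motion with drift on the time scale $\varepsilon^{-2}$. They conjectured that Brownian fluctuations persist on longer scales after a suitable centering. We prove this for all times up to $e^{c/\varepsilon^2}$, for every $c$ below the quasipotential barrier $V$ of the basin. The vector field need only be $C^1$, and the noise may be degenerate. Under more regularity we expand the centering to all orders and prove a pathwise error bound. For planar oscillators with additive noise and one phase singularity, we find the limit on every time scale. The fluctuations are Gaussian until time $e^{(2V+o(1))/\varepsilon^2}$ and Cauchy afterwards.

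## 1. Setting and previous results

Consider the Itô equation in $\mathbb R^d$
$$dX_t=F(X_t)\,dt+\varepsilon G(X_t)\,dB_t .$$
Throughout, $F$ is $C^1$, the matrix $G$ is locally Lipschitz, and $X_0$ is independent of $B$. The generator is
$$L=F\cdot\nabla+\varepsilon^2A,\qquad Af=\tfrac12\operatorname{tr}(GG^{\mathsf T}D^2f).$$
We assume that the flow $\Phi_t$ of $F$ has a stable hyperbolic cycle $M=\{q_t\}$ of minimal period $T$. This means that $1$ is a simple eigenvalue of the monodromy matrix and the other eigenvalues lie in the open unit disc.

We use the following classical facts ([G]; see also [GPS, §2.2]). The basin of attraction $W$ is open. There is a $C^1$ *isochron map* $\theta:W\to\mathbb R/T\mathbb Z$ such that $D\theta\,F=1$ and
$$\Phi_t(x)-q_{\theta(x)+t}\to0\quad\text{as }t\to\infty,\text{ uniformly on compact subsets of }W.$$
The map $\theta$ is $C^k$ near $M$, or on $W$, if $F$ is.

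Let $\vartheta_t$ be the continuous real lift of $\theta(X_t)-\theta(X_0)$ with $\vartheta_0=0$. It is defined until $X$ leaves $W$. Put
$$\bar f=\frac1T\int_0^Tf(q_s)\,ds,\qquad \sigma^2=\overline{|D\theta\,G|^2},\qquad b=\overline{A\theta}.$$
The letter $w$ denotes a standard real Brownian motion.

**Previous results.** Assuming that $F$ is $C^2$ near $M$, Giacomin, Poquet and Shapira proved the following.

* The process $\vartheta_{s\varepsilon^{-2}}-s\varepsilon^{-2}$ converges in law to $\sigma w_s+bs$ [GPS, Theorem 2.3].
* For some $c>0$, $(\vartheta_{t_\varepsilon}-t_\varepsilon)/(\varepsilon^2t_\varepsilon)\to b$ in probability whenever $\varepsilon^{-2}\ll t_\varepsilon\ll e^{c/\varepsilon^2}$ [GPS, Theorem 2.6].

In §2.4 they conjecture that diffusion is also seen on longer scales, such as $\varepsilon^{-\beta}$ with $\beta>2$, once an $\varepsilon$-dependent drift is subtracted. They remark that their argument reaches only $\beta$ slightly above $2$.

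Adams and MacLaurin [AM] extended the law of large numbers to infinite dimensions. Luçon and Poquet [LP] proved the diffusion limit for mean-field systems, on the analogue of the scale $\varepsilon^{-2}$. Bressloff and MacLaurin [BM] gave exponential bounds on the time spent near the cycle.

For fixed noise, Adams [A] studied asymptotic frequencies, and Cao, Lindner and Thomas [CLT] constructed a phase with constant mean speed for planar elliptic systems. Cauchy laws for the windings of a fixed recurrent diffusion are classical [S, Fr, BW].

To my knowledge, the conjecture of [GPS] has remained open.

## 2. New results

The action of a path is
$$I(\varphi)=\inf\Big\{\tfrac12\int|h|^2:\ \dot\varphi=F(\varphi)+G(\varphi)h\Big\}.$$
Call a compact set $K\subset W$ *admissible* if $M\subset\operatorname{int}K$. Let $\tau_K$ be the exit time of $X$ from $\operatorname{int}K$, and let $M_\rho$ be the closed $\rho$-neighbourhood of $M$. Define
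$$V_K=\lim_{\rho\downarrow0}\ \inf\{I(\varphi):\varphi\text{ starts in }M_\rho\text{ and leaves }\operatorname{int}K\},\qquad V=\sup_KV_K .$$
Here paths may have any finite duration. Lemma 7 shows that $V\in(0,\infty]$.

**Theorem 1.** There are deterministic frequencies $\omega_\varepsilon$, depending only on $F$, $G$ and $\varepsilon$, with the following properties.

**(a)** Suppose that $X_0\to x_0\in W$ in probability as $\varepsilon\to0$, and that
$$\liminf\varepsilon^2t_\varepsilon>0,\qquad \limsup\varepsilon^2\log t_\varepsilon<V.$$
Then $X$ stays in $W$ up to time $t_\varepsilon$ with probability tending to one, and
$$\Big(\frac{\vartheta_{st_\varepsilon}-\omega_\varepsilon st_\varepsilon}{\varepsilon\sqrt{t_\varepsilon}}\Big)_{s\in[0,1]}\ \Longrightarrow\ \sigma w\quad\text{in }C[0,1].$$

**(b)** If $F$ is $C^2$ near $M$, then $\omega_\varepsilon=1+b\varepsilon^2+o(\varepsilon^2)$.

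**(c)** If $F$ and $G$ are $C^\infty$ near $M$, then for every $n$
$$\omega_\varepsilon=1+b_1\varepsilon^2+\dots+b_n\varepsilon^{2n}+O(\varepsilon^{2n+2}).$$
The coefficients are given by the recursion
$$\theta_0=\theta,\qquad b_n=\overline{A\theta_{n-1}},\qquad D\theta_n\,F=b_n-A\theta_{n-1},\tag{1}$$
which determines smooth real functions $\theta_n$, $n\ge1$, near $M$ up to additive constants.

Parts (a) and (b) prove the conjecture. They also contain both limit theorems quoted from [GPS], the second with any $c<V$. The bound $V$ cannot be increased in general (Remark 8).

In the smooth case, on the scale $\varepsilon^{-\beta}$ with $2\le\beta<4n+2$, one may replace $\omega_\varepsilon$ by the polynomial in (c). In particular, when $b_2\ne0$, the centering $1+b\varepsilon^2$ works exactly as long as $t_\varepsilon=o(\varepsilon^{-6})$.

The next bound is uniform in time and holds up to the exit time itself.

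**Theorem 2.** Let $F$ be $C^2$ on $W$, let $K$ be admissible, and let $X_0\in K$. For small $\varepsilon$ there are constants $\omega^K_\varepsilon,\sigma^K_\varepsilon$ and a Brownian motion $w$, on an enlarged probability space, such that for all $p\ge2$ and all $t\ge2$
$$\Big\|\sup_{s\le t\wedge\tau_K}\big|\vartheta_s-\omega^K_\varepsilon s-\varepsilon\sigma^K_\varepsilon w_s\big|\Big\|_{L^p}\le C_{p,K}\,\varepsilon\,(1+\varepsilon^2t)^{1/4}\sqrt{\log t}.$$
Moreover $(\sigma^K_\varepsilon)^2=\sigma^2+O(\varepsilon)$, and $\omega^K_\varepsilon=\omega_\varepsilon+O(e^{-c/(2\varepsilon^2)})$ for every $c<V_K$.

For many planar oscillators the basin is a punctured plane, which the process never leaves. Identify $\mathbb R^2$ with $\mathbb C$ and consider the following hypothesis.

> **(P)** $d=2$ and $G$ is the identity. The field $F$ is $C^\infty$, and $F$ and $DF$ grow at most polynomially. Also $F(0)=0$ and $W=\mathbb C\setminus\{0\}$. Finally, $\langle Hx,F(x)\rangle\le C-c|x|^2$ for some $c,C>0$ and some positive definite matrix $H$.

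A constant invertible $G$ reduces to the identity by a linear change of variables. The cycle encloses an equilibrium, which must be $0$. After a reflection we may assume that it runs counterclockwise.

Under (P), $X$ has a unique invariant probability $\mu_\varepsilon$, with a smooth positive density $\varrho_\varepsilon$. Put
$$\Omega_\varepsilon=\frac T{2\pi}\int\operatorname{Im}\frac{F(x)}x\,\mu_\varepsilon(dx),\qquad \kappa_\varepsilon=\frac T2\,\varepsilon^2\varrho_\varepsilon(0).$$

**Theorem 3.** Assume (P). Then $V<\infty$ and $\varepsilon^2\log\kappa_\varepsilon\to-V$.

Let $X_0=x_0\ne0$, and let $t_\varepsilon\to\infty$ at an arbitrary rate. Put $a_\varepsilon=\varepsilon\sqrt{t_\varepsilon}+\kappa_\varepsilon t_\varepsilon$, and suppose that $\kappa_\varepsilon t_\varepsilon/a_\varepsilon\to\lambda\in[0,1]$. Then, in the sense of finite-dimensional distributions,
$$\frac{\vartheta_{st_\varepsilon}-\Omega_\varepsilon st_\varepsilon}{a_\varepsilon}\ \Longrightarrow\ (1-\lambda)\sigma w_s+\lambda\,\mathcal C_s .$$
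Here $\mathcal C$ is a Cauchy process independent of $w$, with $\mathbb Ee^{i\xi\mathcal C_s}=e^{-s|\xi|}$.

Thus Gaussian phase diffusion ends at the time $\varepsilon^2/\kappa_\varepsilon^2=e^{(2V+o(1))/\varepsilon^2}$, roughly the square of the large deviation time.

For example, take $F(x)=(1+i)x-|x|^2x$. Then $\varrho_\varepsilon\propto\exp(-(|x|^2-1)^2/(2\varepsilon^2))$, so $V=1/2$ and the crossover time is asymptotic to $2\pi e^{1/\varepsilon^2}$.

**Method.** Two copies of the process driven by the same noise do not contract at a rate uniform in $\varepsilon$, because the phase direction is neutral. They do contract if one copy runs on a slightly different clock. A change of clock is harmless for the Poisson equation, so this yields Lipschitz solutions with bounds uniform in $\varepsilon$.

Comparing deterministic orbits after reparametrising time is a classical idea in orbital stability [Bo]. Passing from a Poisson equation to a central limit theorem is also classical [Bh]. The corrected phase that we construct is a version of the mean-return-time phase of [SP, CLT].

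Below, constants $C$ never depend on $\varepsilon$.

## 3. The Poisson equation, uniformly in the noise

Fix an admissible $K$ and a function $\chi\in C_c^\infty(W;[0,1])$ equal to $1$ near $K$. The set $S=\bigcup_{t\ge0}\Phi_t(\operatorname{supp}\chi)$ is a compact, forward invariant subset of $W$. Let $Y$ solve
$$dY_t=F(Y_t)\,dt+\varepsilon\hat G(Y_t)\,dB_t,\qquad \hat G=\chi G,\qquad Y_0\in S.$$
Off $\operatorname{supp}\chi$ this process follows the flow, so it never leaves $S$. Its generator is $\hat L=F\cdot\nabla+\varepsilon^2\chi^2A$. If $Y_0=X_0\in K$, then $Y=X$ up to time $\tau_K$.

Write $\|f\|_*=\sup_S|f|+\operatorname{Lip}_Sf$. For $x,y\in S$, let $\Delta=\Delta(x,y)\in(-T/2,T/2]$ represent $\theta(x)-\theta(y)$. Then $|\Delta|\le C|x-y|$.

**Lemma 4.** There is $\ell\ge T$ such that $|\Phi_\ell(x)-\Phi_{\ell+\Delta}(y)|\le\frac14|x-y|$ for all $x,y\in S$.

*Proof.* Let $\Pi(x)=\mathrm{Id}-F(x)D\theta(x)$, the projection onto $\ker D\theta(x)$ along $F(x)$. Put $J_t(x)=D\Phi_t(x)\Pi(x)$. The flow preserves both $F$ and $D\theta$, so
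$$J_{t+s}(x)=J_t(\Phi_sx)J_s(x).$$
For $x\in M$, the space $\ker D\theta(x)$ is a complement of $F(x)$ that is invariant under the monodromy matrix. It therefore carries the eigenvalues of modulus less than one.

Hence, for some $n$, we have $\|J_{nT}\|\le\frac14$ on $M$, and so $\|J_{nT}\|\le\frac12$ near $M$. It follows that $J_t\to0$ uniformly on compact subsets of $W$.

Put $e_t(x)=\Phi_t(x)-q_{\theta(x)+t}$. Then
$$\partial_te_t=F(\Phi_t)-F(q_{\theta+t}),\qquad De_t=J_t+(\partial_te_t)D\theta .$$
So $e_t$, $\partial_te_t$ and $De_t$ tend to zero uniformly on a neighbourhood of $S$. In particular $\operatorname{Lip}_Se_t\to0$.

Finally, $\Phi_\ell(x)-\Phi_{\ell+\Delta}(y)=e_\ell(x)-e_{\ell+\Delta}(y)$. Its norm is at most
$$|x-y|\operatorname{Lip}_Se_\ell+|\Delta|\sup_{t\ge\ell-T/2}\ \sup_S|\partial_te_t|,$$
and it suffices to take $\ell$ large. ∎

Fix this $\ell$. Given $x,y\in S$, set $\alpha=1+\Delta/\ell\in[\frac12,\frac32]$. Using the same Brownian motion, solve
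$$dZ=F(Z)\,dt+\varepsilon\hat G(Z)\,dB,\qquad dZ'=\alpha F(Z')\,dt+\varepsilon\sqrt\alpha\,\hat G(Z')\,dB,$$
with $Z_0=x$ and $Z'_0=y$. By Brownian scaling, $Z'$ has the law of $(Y_{\alpha t})_{t\ge0}$ started at $y$.

**Lemma 5.** There is $\varepsilon_0>0$ such that, for $0\le\varepsilon\le\varepsilon_0$ and all $x,y\in S$,
$$\sup_{t\le\ell}\mathbb E|Z_t-Z'_t|\le C|x-y|,\qquad \mathbb E|Z_\ell-Z'_\ell|\le\tfrac12|x-y|.$$

*Proof.* Put $z_t=\Phi_t(x)$ and $z'_t=\Phi_{\alpha t}(y)$. Since $|\alpha-1|\le C|x-y|$, Gronwall's lemma gives, for $t\le\ell$,
$$\|Z_t-Z'_t\|_2+|z_t-z'_t|\le C|x-y|,\qquad \|Z_t-z_t\|_2+\|Z'_t-z'_t\|_2\le C\varepsilon .$$
This proves the first bound.

Let $\mathcal H(u,v)=\int_0^1DF(v+s(u-v))\,ds$, which is uniformly continuous on $S^2$. The difference $D=(Z-Z')-(z-z')$ satisfies
$$\begin{aligned}D_t={}&\int_0^t\mathcal H(Z,Z')D\,ds+\int_0^t[\mathcal H(Z,Z')-\mathcal H(z,z')](z-z')\,ds\\&+(1-\alpha)\int_0^t[F(Z')-F(z')]\,ds+\varepsilon\int_0^t[\hat G(Z)-\sqrt\alpha\,\hat G(Z')]\,dB .\end{aligned}$$
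Each of the last three terms has $L^1$ norm $o(1)|x-y|$ as $\varepsilon\to0$, uniformly in $x$, $y$ and $t\le\ell$. Gronwall's lemma gives $\mathbb E|D_\ell|=o(1)|x-y|$. Now apply Lemma 4. ∎

**Proposition 6.** For $0\le\varepsilon\le\varepsilon_0$, the process $Y$ has a unique invariant probability $m_\varepsilon$ on $S$. For each Lipschitz $f$ there is a function $u$ with $\|u\|_*\le C\|f\|_*$ such that
$$N_t=u(Y_t)-u(Y_0)+\int_0^t(f(Y_s)-m_\varepsilon f)\,ds\tag{2}$$
is a continuous martingale, with $d\langle N\rangle_t\le C\varepsilon^2\|f\|_*^2\,dt$. Furthermore, for every initial law, every $t$ and every $p\ge2$,
$$\Big\|\sup_{s\le t}\Big|\int_0^s(f(Y_r)-m_\varepsilon f)\,dr\Big|\Big\|_p\le C_p\|f\|_*(1+\varepsilon\sqrt t),\qquad |m_\varepsilon f-\bar f|\le C\varepsilon\|f\|_* .\tag{3}$$

*Proof.* Assume $\|f\|_*=1$. For $\lambda\in(0,1]$ let $u_\lambda(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}f(Y_t)\,dt$. The Markov property, at times $\ell$ and $\alpha\ell$ respectively, gives
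$$u_\lambda(x)=\mathbb E\int_0^\ell e^{-\lambda t}f(Z_t)\,dt+e^{-\lambda\ell}\,\mathbb Eu_\lambda(Z_\ell),$$
$$u_\lambda(y)=\mathbb E\int_0^\ell\alpha e^{-\lambda\alpha t}f(Z'_t)\,dt+e^{-\lambda\alpha\ell}\,\mathbb Eu_\lambda(Z'_\ell).$$
Since $|u_\lambda|\le1/\lambda$, we have $|e^{-\lambda\ell}-e^{-\lambda\alpha\ell}|\sup|u_\lambda|\le|\Delta|$. Hence, with $C_1$ independent of $\lambda$ and $\varepsilon$,
$$|u_\lambda(x)-u_\lambda(y)|\le C_1|x-y|+e^{-\lambda\ell}\,\mathbb E|u_\lambda(Z_\ell)-u_\lambda(Z'_\ell)|.$$
Let
$$\Gamma=\sup_{x,y\in S}\big(|u_\lambda(x)-u_\lambda(y)|-2C_1|x-y|\big)\in[0,\infty).$$
By Lemma 5, the last expectation is at most $\Gamma+C_1|x-y|$. Thus $\Gamma\le e^{-\lambda\ell}\Gamma$. So $\Gamma=0$ and $\operatorname{Lip}_Su_\lambda\le2C_1$.

By Arzelà–Ascoli, along a sequence $\lambda\to0$ the functions $u_\lambda-u_\lambda(q_0)$ converge uniformly to some $u$, and $\lambda u_\lambda$ converges uniformly to a constant $c_f$. The processes
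$$u_\lambda(Y_t)-u_\lambda(Y_0)+\int_0^t(f-\lambda u_\lambda)(Y_s)\,ds$$
are martingales. Therefore (2) is a martingale with $c_f$ in place of $m_\varepsilon f$.

An invariant probability exists because $Y$ is Feller and $S$ is compact. Taking expectations under any such probability shows that it gives $f$ the mean $c_f$. So it is unique, and $c_f=m_\varepsilon f$.

Computing quadratic variations as limits of sums of squared increments gives
$$d\langle N\rangle_t\le(\operatorname{Lip}_Su)^2\,\varepsilon^2\operatorname{tr}(\hat G\hat G^{\mathsf T})(Y_t)\,dt.$$
The first bound in (3) now follows from the Burkholder–Davis–Gundy inequality.

For $\varepsilon=0$ we have $m_0f=\bar f$ and $N=0$. The corresponding solution $u^0$ therefore satisfies
$$u^0(\Phi_1x)-u^0(x)+\int_0^1f(\Phi_sx)\,ds=\bar f .$$
Replacing $\Phi_sx$ by $Y_s$, started at $x$, changes the expectation of the left side by $O(\varepsilon)$. Integrating over $m_\varepsilon(dx)$ gives the second bound in (3). ∎

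## 4. The exit time

The following estimate is of standard Freidlin–Wentzell type. We include a proof because $G$ may be degenerate.

**Lemma 7.** Let $K$ be admissible. Then $V_K>0$, and the following hold for $0<c<V_K$.

(i) For small $\varepsilon$ and all $t\ge1$, we have $\mathbb P_{q_0}(\tau_K\le t)\le te^{-c/\varepsilon^2}$.

(ii) If the forward orbit of a compact set $K_0$ lies in $\operatorname{int}K$, then $\sup_{x\in K_0}\mathbb P_x(\tau_K\le e^{c/\varepsilon^2})\to0$.

*Proof.* Modify $F$ and $G$ away from $K$ so that they are bounded and Lipschitz. We use the uniform large deviation upper bound [DZ, §5.6]. For a closed set $\mathcal F$ of paths on a fixed time interval, all starting in $K$,
$$\limsup_{\varepsilon\to0}\varepsilon^2\log\sup_{x\in K}\mathbb P_x(X\in\mathcal F)\le-\inf_{\mathcal F}I.$$
Among such paths the sublevel sets of $I$ are compact. So $\inf_{\mathcal F}I>0$ whenever $\mathcal F$ contains no trajectory of the flow.

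Choose $\rho$ and $t_1$ so that the forward orbit of $M_\rho$ lies in $\operatorname{int}K$ and $\Phi_{t_1}(M_\rho)\subset M_{\rho/2}$. Take a path that starts in $M_\rho$ and leaves $\operatorname{int}K$, and prolong it by the flow. It contains a piece of duration $t_1$ that starts in $M_\rho$ and either leaves $\operatorname{int}K$ or ends at distance at least $\rho$ from $M$. Such pieces form a closed set with no flow trajectory. Hence $V_K>0$.

Now take $c<c'<c''<V_K$. Decrease $\rho$ so that leaving $\operatorname{int}K$ from $M_\rho$ costs at least $c''$. There is a duration for which no flow trajectory stays in $K\cap\{\operatorname{dist}(\cdot,M)\ge\rho\}$. By additivity of the action, staying in this set for time $n$ costs at least $c''$ if $n$ is large.

A path that first leaves $\operatorname{int}K$ during $[n,n+1]$ either visits $M_\rho$ beforehand or avoids it for time $n$. In both cases it costs at least $c''$. The Markov property at integer times gives, for small $\varepsilon$ and all $x\in K$,
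$$\mathbb P_x(\tau_K\le t)\le\mathbb P_x(\tau_K\le n)+te^{-c'/\varepsilon^2}.$$
The first term on the right is at most $e^{-c'/\varepsilon^2}$ for $x=q_0$. It tends to zero uniformly on $K_0$. ∎

**Remark 8 (sharpness of $V$).** Suppose that $W$ is bounded, that $\partial W=\partial\overline W$, and that $GG^{\mathsf T}$ is positive definite. Moving a distance $r$ then costs $O(r)$.

From any point of $W$, one can move cheaply into a large admissible $K$ and follow the flow towards $M$. One can then follow a nearly optimal path to $\partial K$ and move cheaply out of $\overline W$. This takes bounded time and costs at most $V+\delta$.

The large deviation lower bound and the Markov property show that, for any $c>V$, the process leaves $W$ before time $e^{c/\varepsilon^2}$ with probability tending to one. The phase is then no longer defined.

## 5. Proofs of Theorems 1 and 2

### 5.1. A martingale decomposition of the phase

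Fix $K$ and $\chi$ as in Section 3. Since $\theta$ may be only $C^1$, we mollify it. Fix a smooth, compactly supported probability density $j$, and define near $S$
$$\phi_\varepsilon(x)=\theta(x)+\int[\theta(x-\varepsilon z)-\theta(x)]\,j(z)\,dz.$$
The bracket denotes the small real representative. Put
$$f_\varepsilon=\hat L\phi_\varepsilon-1,\qquad \eta_\varepsilon=\varepsilon+\|f_\varepsilon\|_*+\sup_S|D\phi_\varepsilon-D\theta|.$$

**Lemma 9.** We have $\eta_\varepsilon\to0$. If $F$ is $C^2$ on $W$, then $\eta_\varepsilon=O(\varepsilon)$.

*Proof.* This is a commutator estimate of Friedrichs type. Write $f_\varepsilon=r_\varepsilon+\varepsilon^2\chi^2A\phi_\varepsilon$. Since $D\theta\,F=1$,
$$r_\varepsilon(x)=\int D\theta(x-\varepsilon z)\,[F(x)-F(x-\varepsilon z)]\,j(z)\,dz=O(\varepsilon).\tag{4}$$
Changing variables to $y=x-\varepsilon z$ before differentiating gives
$$\partial_ir_\varepsilon(x)=D\phi_\varepsilon\,\partial_iF(x)+\int D\theta(x-\varepsilon z)\,\frac{F(x)-F(x-\varepsilon z)}\varepsilon\,\partial_ij(z)\,dz .$$
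Uniformly near $S$, this converges to $D\theta\,\partial_iF+D\theta\,DF\int z\,\partial_ij(z)\,dz=0$.

Uniform continuity of $D\theta$ gives $D\phi_\varepsilon\to D\theta$, $D^2\phi_\varepsilon=o(\varepsilon^{-1})$ and $D^3\phi_\varepsilon=o(\varepsilon^{-2})$. Since $G$ is Lipschitz on $S$, the first claim follows.

If $F$ and $\theta$ are $C^2$, differentiating (4) directly gives $Dr_\varepsilon=O(\varepsilon)$. In this case we also have $D\phi_\varepsilon-D\theta=O(\varepsilon)$, $D^2\phi_\varepsilon=O(1)$ and $D^3\phi_\varepsilon=O(\varepsilon^{-1})$. This proves the second claim. ∎

Apply Proposition 6 to $f_\varepsilon$, obtaining a function $u_\varepsilon$ and a martingale $N$. Define
$$\omega^K_\varepsilon=1+m_\varepsilon f_\varepsilon,\qquad \mathcal N_t=\int_0^t(D\phi_\varepsilon\,\hat G)(Y_s)\,dB_s+\varepsilon^{-1}N_t,\qquad Q_t=\langle\mathcal N\rangle_t .$$
We suppress $\chi$ from the notation, since everything below holds for every choice of it.

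Let $\hat\vartheta$ be the lifted phase of $Y$, with $\hat\vartheta_0=0$. Combine Itô's formula for $\phi_\varepsilon$ with (2). Since $|\phi_\varepsilon-\theta|+|u_\varepsilon|\le C\eta_\varepsilon$, we get almost surely
$$\sup_{t\ge0}\big|\hat\vartheta_t-\omega^K_\varepsilon t-\varepsilon\mathcal N_t\big|\le C\eta_\varepsilon.\tag{5}$$

Put $g=D\theta\,\hat G$. The bracket of $\mathcal N-\int g(Y)\,dB$ has density at most $C\eta_\varepsilon^2$. By the Kunita–Watanabe inequality,
$$\big|\dot Q_t-|g(Y_t)|^2\big|\le C\eta_\varepsilon\quad\text{for almost every }t.\tag{6}$$

### 5.2. Definition of $\omega_\varepsilon$

Let $K\subset K'$ be admissible, and start both localised processes at $q_0$. They agree until $\tau_K$, and the two functions $f_\varepsilon$ agree on $K$. Taking expectations in (2) gives, for every $t\ge1$,
$$|\omega^K_\varepsilon-\omega^{K'}_\varepsilon|\le C/t+C\,\mathbb P_{q_0}(\tau_K\le t).$$
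Take $t=e^{c'/(2\varepsilon^2)}$ with $c<c'<V_K$. By Lemma 7, the difference is at most $e^{-c/(2\varepsilon^2)}$ for small $\varepsilon$.

Choose increasing admissible sets $K_n$ whose interiors exhaust $W$, and numbers $0<c_n<V_{K_n}$ with $c_n\to V$. Choose $\varepsilon_n\downarrow0$ such that, for $\varepsilon\le\varepsilon_n$ and all $i\le n$, the frequencies $\omega^{K_i}_\varepsilon$ are defined and
$$|\omega^{K_i}_\varepsilon-\omega^{K_n}_\varepsilon|\le e^{-c_i/(2\varepsilon^2)}.$$
Set $\omega_\varepsilon=\omega^{K_n}_\varepsilon$ for $\varepsilon\in(\varepsilon_{n+1},\varepsilon_n]$.

Given an admissible $K$ and $c<V_K$, compare with some $K_i\supset K$ for which $c_i>c$. This yields
$$\omega_\varepsilon-\omega^K_\varepsilon=O(e^{-c/(2\varepsilon^2)}).\tag{7}$$

### 5.3. Proof of Theorem 1

**(a)** Choose $K$ and $c$ with $\limsup\varepsilon^2\log t_\varepsilon<c<V_K$. Enlarge $K$ so that its interior contains the forward orbit of a closed ball around $x_0$. Start $Y$ at $X_0$ if $X_0\in K$, and at $q_0$ otherwise. By Lemma 7, $X=Y$ on $[0,t_\varepsilon]$ with probability tending to one.

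Approximate the continuous function $|g|^2$ uniformly on $S$ by Lipschitz functions. Then (3) and (6) give $Q_{st_\varepsilon}/t_\varepsilon\to\sigma^2s$ in probability, for each $s$. By the functional central limit theorem for continuous martingales,
$$(\mathcal N_{st_\varepsilon}/\sqrt{t_\varepsilon})_{s\in[0,1]}\Longrightarrow\sigma w.$$
By Lemma 9, the error in (5) is $o(1)$, hence $o(\varepsilon\sqrt{t_\varepsilon})$. By (7), $|\omega_\varepsilon-\omega_\varepsilon^K|\,t_\varepsilon=o(\varepsilon\sqrt{t_\varepsilon})$. This proves (a).

**(b)** By stability of $M$, we can choose $K$ and $\chi$ so that $S$ lies in an open set where $\theta$ is $C^2$. Start $Y$ from $m_\varepsilon$ and apply Itô's formula to $\theta$. Taking expectations and letting $t\to\infty$ in (5) gives
$$\omega^K_\varepsilon=1+\varepsilon^2m_\varepsilon(\chi^2A\theta).$$
By (3), $m_\varepsilon\to m_0$ weakly. Hence $m_\varepsilon(\chi^2A\theta)\to b$, and (7) proves (b).

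**(c)** We first show that (1) is solvable. Let $f$ be smooth near $M$, with $\bar f=0$. For small $\delta>0$, the field $F/(1+\delta f)$ has the same orbits and Poincaré maps as $F$ near $M$. Its period on $M$ is $T(1+\delta\bar f)=T$.

This field therefore has a smooth isochron map $\tilde\theta$ near $M$, and $D\tilde\theta\,F=1+\delta f$. The difference $\tilde\theta-\theta$ has degree zero on $M$, so it lifts to a real function on a tubular neighbourhood. Then $u=(\tilde\theta-\theta)/\delta$ solves $Du\,F=f$. The solution is unique up to a constant, because every nearby orbit converges to $M$.

Put $\Theta=\sum_{i=0}^n\varepsilon^{2i}\theta_i$. By (1),
$$L\Theta=1+\sum_{i=1}^nb_i\varepsilon^{2i}+\varepsilon^{2n+2}A\theta_n .\tag{8}$$
Choose $K$ and $\chi$ so that $\Theta$ is smooth near $S$. The function $\hat L\Theta$ is uniformly bounded on $S$ and equals $L\Theta$ on $K$. Itô's formula and (5), with $Y_0=q_0$, give
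$$\omega^K_\varepsilon=1+\sum_{i=1}^nb_i\varepsilon^{2i}+O\big(\varepsilon^{2n+2}+1/t+\mathbb P_{q_0}(\tau_K\le t)\big).$$
Take $t=e^{c/(2\varepsilon^2)}$ with $0<c<V_K$, and use Lemma 7 and (7). ∎

### 5.4. Proof of Theorem 2

Now $\eta_\varepsilon=O(\varepsilon)$, and $g$ is Lipschitz on $S$. Let $Y^x$ be the process started at $x$. The corresponding martingale satisfies
$$\mathcal N^x_1=\int_0^1(D\phi_\varepsilon\hat G)(Y^x_s)\,dB_s+\varepsilon^{-1}\Big[u_\varepsilon(Y^x_1)-u_\varepsilon(x)+\int_0^1(f_\varepsilon(Y^x_s)-m_\varepsilon f_\varepsilon)\,ds\Big].$$
The functions $D\phi_\varepsilon\hat G$, $u_\varepsilon/\varepsilon$ and $f_\varepsilon/\varepsilon$ are bounded in $\|\cdot\|_*$. So $x\mapsto\mathcal N^x_1$ is bounded and Lipschitz as a map into $L^2$, uniformly in $\varepsilon$. Consequently the function
$$v(x)=\mathbb E_xQ_1=\|\mathcal N^x_1\|_2^2$$
satisfies $\|v\|_*\le C$.

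Set $\varsigma=\sigma^K_\varepsilon=(m_\varepsilon v)^{1/2}$. By (6) and (3),
$$\varsigma^2=m_\varepsilon(|g|^2)+O(\varepsilon)=\sigma^2+O(\varepsilon).$$

Let $\xi_s=Q_{s+1}-Q_s-v(Y_s)$. By the Markov property, $\mathbb E[\xi_s\mid\mathcal F_s]=0$. By (6), the increment $Q_{s+1}-Q_s$ is within $C_p\varepsilon$ in $L^p$ of the $\mathcal F_s$-measurable variable $\int_0^1|g(\Phi_rY_s)|^2dr$. Hence $\|\xi_s\|_p\le C_p\varepsilon$.

For each $r\in[0,1]$, $(\xi_{r+k})_{k\ge0}$ is a martingale difference sequence. The inequalities of Burkholder and Minkowski give
$$\Big\|\max_{n\in\mathbb N,\,n\le t}\Big|\int_0^n\xi_s\,ds\Big|\Big\|_p\le C_p\varepsilon\sqrt t .$$
Since $0\le\dot Q\le C$, we have $\int_0^n(Q_{s+1}-Q_s)\,ds=Q_n+O(1)$. Applying (3) to $v$, we conclude that
$$\Big\|\sup_{s\le t}|Q_s-\varsigma^2s|\Big\|_p\le C_p(1+\varepsilon\sqrt t).\tag{9}$$

By the Dambis–Dubins–Schwarz theorem, $\mathcal N_s=\beta_{Q_s}$ for a Brownian motion $\beta$ on an enlarged space. Define $w$ by $\varsigma w_s=\beta_{\varsigma^2s}$. If $\varsigma=0$, take any Brownian motion $w$. Let
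$$\Lambda=\sup_{r,r'\le Ct}\frac{|\beta_r-\beta_{r'}|}{\sqrt{1+|r-r'|}} .$$
Rounding $r$ and $r'$ to integers bounds $\Lambda$ by the maximum of $O(t^2)$ uniformly sub-Gaussian variables. Thus $\|\Lambda\|_{2p}\le C_p\sqrt{\log t}$. Moreover,
$$\sup_{s\le t}|\mathcal N_s-\varsigma w_s|\le\Lambda\Big(1+\sup_{s\le t}|Q_s-\varsigma^2s|\Big)^{1/2}.$$
By Cauchy–Schwarz and (9), the right side has $L^p$ norm at most $C_p(1+\varepsilon^2t)^{1/4}\sqrt{\log t}$. The theorem follows from (5), (7), and the equality $\vartheta=\hat\vartheta$ up to time $\tau_K$. ∎

## 6. Proof of Theorem 3

Assume (P). Write $\mu=\mu_\varepsilon$, and let $P_t$ be the semigroup of $X$.

Put $U(x)=\langle Hx,x\rangle$. For every integer $k\ge1$ we have $LU^k\le C_k-c_kU^k$, uniformly in $\varepsilon\le1$. So $X$ does not explode, and each moment of $\mu$ is bounded uniformly in $\varepsilon$.

By ellipticity, $X$ has a continuous transition density $p_t(x,y)$. By Girsanov's theorem, it never hits $0$ when started in $W$.

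### 6.1. Mixing in subexponential time

**Lemma 10.** Let $\varphi$ be a piecewise $C^1$ path on $[0,t]$ with $|\varphi|+|\dot\varphi|\le R$. Then for $\varepsilon\le1$,
$$p_t(\varphi_0,\varphi_t)\ge\exp\big(-I(\varphi)/\varepsilon^2-C_{t,R}/\varepsilon\big).$$

*Proof.* Start $X$ at $\varphi_0$. The process $(X-\varphi)/\varepsilon$ has unit noise and drift $h_s(z)=\varepsilon^{-1}(F(\varphi_s+\varepsilon z)-\dot\varphi_s)$. By Girsanov's theorem and Jensen's inequality, its density at time $t$ is, for almost every $z$, at least
$$\frac{e^{-|z|^2/(2t)}}{2\pi t}\exp\mathbb E\Big[\int_0^th_s(\beta_s)\cdot d\beta_s-\frac12\int_0^t|h_s(\beta_s)|^2ds\Big].$$
Here $\beta$ is the Brownian bridge from $0$ to $z$.

For $|z|\le1$, the drift $(z-\beta_s)/(t-s)$ of the bridge has $L^2$ norm at most $C(t-s)^{-1/2}$. So the first integral has expectation $O(1/\varepsilon)$. By the polynomial growth of $DF$, the second term contributes $-I(\varphi)/\varepsilon^2+O(1/\varepsilon)$. Let $z\to0$ and use continuity of the density. ∎

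We also need paths of small action.

> **(∗)** Given $R,\delta>0$, there are $r>0$ and arbitrarily large $t_0$ with the following property. Any $x$ with $|x|\le R$ can be joined to any $y$ with $|y-q_0|\le r$ by a piecewise $C^1$ path of duration $t_0$ and action at most $\delta$. These paths and their derivatives are uniformly bounded.

To prove this, note that a *correction* $s\mapsto\Phi_s(x)+sv$, with $s\in[0,1]$ and $|v|\le r$, costs $O(r^2)$. Concatenate the following pieces.

1. Use a correction to reach distance at least $r$ from $0$.
2. Follow the flow for a long fixed time, and then use a correction to land on $M$.
3. Travel along $M$ for time $n$, with the speed multiplied by $1+O(1/n)$, so as to arrive at $q_{-1}$. This costs $O(1/n)$.
4. Use a correction to reach $y$.

Taking $r$ small and $n$ large proves (∗).

We use the following special case of the quantitative Harris theorem [HM, Theorem 1.3]. Suppose a Markov kernel $P$ satisfies $PU\le\frac12U+C_0$. Suppose also that, for all $x\in\{U\le8C_0\}$, the measure $P(x,\cdot)$ dominates $\alpha$ times a fixed probability measure, where $0<\alpha<1$. Then $P$ contracts the distance $\int(1+\frac\alpha{2C_0}U)\,d|\mu_1-\mu_2|$ between probability measures by the factor $1-\alpha/12$.

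For $P=P_{t_0}$ with $t_0$ large, the first hypothesis holds with $C_0$ independent of $t_0$ and $\varepsilon$. By (∗) and Lemma 10, the second holds with $\alpha=e^{-2\delta/\varepsilon^2}$ for small $\varepsilon$. Renaming $\delta$, we obtain, for every $\delta>0$ and all small $\varepsilon$,
$$\|P_t(x,\cdot)-\mu\|_{TV}\le C(1+|x|^2)\exp(-te^{-\delta/\varepsilon^2})\qquad\text{for all }x,t.\tag{10}$$

Fix a compact set $K_0\subset W$ and an admissible $K$ whose interior contains the forward orbit of $K_0$. Put $s_0=e^{2\delta/\varepsilon^2}$, with $\delta$ small. Use Lemma 7 up to time $s_0$, and (10) from time $s_0$ on. This gives
$$\mu(K^c)=O(e^{-c/\varepsilon^2})\ \text{ for every }c<V_K,\qquad \sup_{x\in K_0}\ \sup_{t\ge0}\mathbb P_x(X_t\notin K)\to0.\tag{11}$$
The first estimate holds for every admissible $K$, as one sees by taking $K_0=\{q_0\}$.

### 6.2. Time averages on arbitrary time scales

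Write
$$\mathcal J_t(f)=\sup_{s\le t}\Big|\int_0^s(f(X_r)-\mu f)\,dr\Big|.$$
The symbols $o_P$ and $O_P$ refer to $\varepsilon\to0$, uniformly over starting points in $K_0$.

**Lemma 11.** Let $t=t_\varepsilon\ge1$ be arbitrary.

(i) Suppose $R=R_\varepsilon$ vanishes on $K$ and is bounded by a polynomial independent of $\varepsilon$. Then $\mu R\to0$ and $\mathcal J_t(R)=o_P(\varepsilon\sqrt t)$.

(ii) If $f$ is a fixed bounded smooth function, then $\mu f\to\bar f$ and $\mathcal J_t(f)=O_P(1+\varepsilon\sqrt t)$.

*Proof.* (i) By (11) and Hölder's inequality, $\|R\|_{L^4(\mu)}\le e^{-c_1/\varepsilon^2}$ for some $c_1\in(0,V_K)$ and all small $\varepsilon$. Choose $\delta$ with $2\delta<c_1$.

The operator $P_s-\mu$ has norm at most $2$ on $L^2(\mu)$. By (10), its norm from $L^\infty$ to $L^2(\mu)$ is at most $C\exp(-se^{-\delta/\varepsilon^2})$. By Riesz–Thorin interpolation, its norm from $L^4(\mu)$ to $L^2(\mu)$ is at most $C\exp(-\frac12se^{-\delta/\varepsilon^2})$. Therefore
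$$h=\int_0^\infty(P_sR-\mu R)\,ds\quad\text{satisfies}\quad\|h\|_{L^2(\mu)}\le Ce^{(\delta-c_1)/\varepsilon^2}.$$

Under $\mathbb P_\mu$, the sequence $h(X_n)-h(X_0)+\int_0^n(R(X_s)-\mu R)\,ds$ is a martingale with stationary increments. Apply Doob's inequality to it. Bound the squared maxima over $n\le t$ of $|h(X_n)|$ and of $\int_n^{n+1}|R(X_s)-\mu R|\,ds$ by the corresponding sums of squares. This gives
$$\|\mathcal J_t(R)\|_{L^2(\mathbb P_\mu)}\le C\sqrt t\,\big(\|h\|_{L^2(\mu)}+\|R\|_{L^2(\mu)}\big)=o(\varepsilon\sqrt t).$$

Now start in $K_0$. With probability tending to one we have $\tau_K>s_0$, and then $\mathcal J_{s_0}(R)\le s_0|\mu R|=o(\varepsilon)$. By (10), the law of $X_{s_0}$ is within $o(1)$ of $\mu$ in total variation. This proves (i).

(ii) Take an admissible $K'$ with $K\subset\operatorname{int}K'$, and let $u$ be given by Proposition 6 for $K'$ and $f$. On a small disc in $\operatorname{int}K'$, optional stopping in (2) identifies $u$ with the classical solution of a Dirichlet problem. So $u$ is $C^2$ in $\operatorname{int}K'$, where
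$$Lu=m_\varepsilon f-f,\qquad |u|+|\nabla u|\le C.$$
Take $\zeta\in C^\infty_c(\operatorname{int}K')$ equal to $1$ near $K$. The function
$$R=f-m_\varepsilon f+L(\zeta u)=(1-\zeta)(f-m_\varepsilon f)+uL\zeta+\varepsilon^2\nabla\zeta\cdot\nabla u$$
satisfies the hypotheses of (i).

Since $\mu(L(\zeta u))=0$, we get $\mu f=m_\varepsilon f+\mu R\to\bar f$. We also get $f-\mu f=R-\mu R-L(\zeta u)$. Finally, Itô's formula shows that $\mathcal J_t(L(\zeta u))=O_P(1+\varepsilon\sqrt t)$. ∎

### 6.3. The limit law

We combine the isochron map with the complex logarithm, the classical tool for Brownian windings.

Let $\nu=2\pi/T$. The circle-valued map $\nu\theta-\arg x$ has degree zero on $M$, and $M$ generates the fundamental group of $W$. So this map lifts to a smooth real function $\gamma$ on $W$.

Take $\zeta\in C_c^\infty(W)$ equal to $1$ near $K$. Take a smooth $\zeta_0\ge0$ that equals $1$ near $0$ and is supported in the unit disc, away from $K$. Define
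$$\Psi(x)=\zeta_0(x)\log|x|+i\big(\arg x+\zeta(x)\gamma(x)\big).$$
This function is multivalued, but its derivatives are single-valued. We lift it continuously along $X$. It satisfies
$$\operatorname{Re}\Psi\le0,\qquad \Psi=i\nu\theta\ \text{ near }K,\qquad \Psi=\log x\ \text{ near }0.$$

On $W$, write $L\Psi=i\nu+R+\varepsilon^2f_1$, where
$$R=F\cdot\nabla\Psi-i\nu,\qquad f_1=\tfrac12(\partial_1^2+\partial_2^2)\Psi.$$
Also put $f_2=(\partial_1\Psi)^2+(\partial_2\Psi)^2$.

Near $0$, the function $R=F(x)/x-i\nu$ is bounded. It vanishes on $K$ and grows at most polynomially, so Lemma 11(i) applies to it.

Because $\log x$ is holomorphic, $f_1$ and $f_2$ vanish near $0$. They are smooth and bounded, so Lemma 11(ii) applies to them. Moreover $\bar f_2=-\nu^2\sigma^2$.

We claim that
$$\int_WL\Psi\,d\mu=\nu(i\Omega_\varepsilon-\kappa_\varepsilon).\tag{12}$$
For the imaginary part, use $L\arg x=\operatorname{Im}(F(x)/x)$ and $\mu(L(\zeta\gamma))=0$.

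For the real part, note that the distribution $L(\zeta_0\log|x|)$ on $\mathbb C$ equals its pointwise value plus $\pi\varepsilon^2\delta_0$. It has compact support and annihilates the smooth invariant density $\varrho_\varepsilon$. So its pointwise part has integral $-\pi\varepsilon^2\varrho_\varepsilon(0)=-\nu\kappa_\varepsilon$. This proves (12).

Write $t=t_\varepsilon$ and $a=a_\varepsilon$. Fix $\xi>0$ and put $k=\xi/(\nu a)$. By Itô's formula,
$$\mathcal E_s=\exp\Big(k[\Psi(X_{st})-\Psi(X_0)]-k\int_0^{st}L\Psi(X_r)\,dr-\frac{k^2\varepsilon^2}2\int_0^{st}f_2(X_r)\,dr\Big)$$
is a complex local martingale.

Fix $s_1>0$. Since $a\ge\varepsilon\sqrt t$ and $t\to\infty$, Lemma 11 gives
$$k\mathcal J_{s_1t}(R)+k\varepsilon^2\mathcal J_{s_1t}(f_1)+k^2\varepsilon^2\mathcal J_{s_1t}(f_2)=o_P(1).$$
We also have $\kappa_\varepsilon t/a\to\lambda$ and $\varepsilon\sqrt t/a\to1-\lambda$. Put
$$\psi(\xi)=\lambda|\xi|+\tfrac12(1-\lambda)^2\sigma^2\xi^2.$$
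Using (12) and $\mu f_2\to-\nu^2\sigma^2$, we obtain
$$\mathcal E_s=\exp\Big(k[\Psi(X_{st})-\Psi(X_0)]-i\xi\Omega_\varepsilon st/a+s\psi(\xi)+\Upsilon_s\Big).$$
Here $\Upsilon$ is continuous and adapted, $\Upsilon_0=0$, and $\sup_{s\le s_1}|\Upsilon_s|=o_P(1)$.

Stop $\mathcal E$ when $|\Upsilon|$ reaches $1$. Since $\operatorname{Re}\Psi\le0$ and $\operatorname{Re}\Psi(X_0)=0$, the stopped process is bounded by $e^{s_1\psi(\xi)+1}$ on $[0,s_1]$. It therefore has mean one.

With probability tending to one, no stopping occurs and, by (11), $X_{s_1t}\in K$. On that event $\Psi(X_{s_1t})-\Psi(X_0)=i\nu\vartheta_{s_1t}$. Indeed, $\Psi-i\nu\theta$ is the single-valued function $\zeta_0\log|x|+i(\zeta-1)\gamma$, which vanishes on $K$. Hence, uniformly in $x\in K_0$,
$$\mathbb E_x\exp\Big(i\xi\,\frac{\vartheta_{s_1t}-\Omega_\varepsilon s_1t}a\Big)\to e^{-s_1\psi(\xi)}.$$
Negative $\xi$ follows by conjugation.

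The compact set $K_0\subset W$ was arbitrary. By (11), at any finitely many given times the process lies in a fixed compact subset of $W$ with probability tending to one. The Markov property therefore gives convergence of the finite-dimensional distributions to those of the Lévy process with exponent $\psi$. This is the process in Theorem 3.

### 6.4. The size of $\kappa_\varepsilon$

A segment from $q_0$ to $0$ has finite action and leaves every admissible set. So $V<\infty$.

*Upper bound.* For any admissible $K$, the function $\operatorname{Re}L\Psi$ is bounded uniformly in $\varepsilon$ and vanishes on $K$. By (12), $\kappa_\varepsilon\le C\mu(K^c)$. Then (11) gives $\limsup\varepsilon^2\log\kappa_\varepsilon\le-V$.

*Lower bound.* Along a path with $\dot\varphi=F(\varphi)+h$, hypothesis (P) gives $\frac d{dt}U(\varphi)\le C|h|^2$ whenever $U(\varphi)$ is large. So for large $R$, reaching $\{|x|\ge R\}$ from near $M$ costs more than $V+1$.

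Fix $\delta\in(0,1)$. Apply the inequality $V_K\le V$ to $K=\{r\le|x|\le R\}$, with $r$ small. It provides a path from $M_r$ to $\{|x|\le r\}$ of action at most $V+\delta$.

Add an arc of $M$ and two short segments, at cost $O(r)$. Then approximate in $H^1$ by a smooth path with the same endpoints. For small $r$, this gives a smooth path from $q_0$ to $0$ of action at most $V+2\delta$.

Prefix this path with the paths in (∗). By Lemma 10, there is a fixed time $t_1$ such that
$$p_{t_1}(x,0)\ge e^{-(V+4\delta)/\varepsilon^2}\quad\text{for all }x\in K\text{ and small }\varepsilon.$$
Invariance of $\mu$, continuity of the densities and Fatou's lemma now give
$$\varrho_\varepsilon(0)\ge\int_Kp_{t_1}(x,0)\,\mu(dx)\ge\tfrac12e^{-(V+4\delta)/\varepsilon^2}.$$
Since $\delta$ is arbitrary, $\varepsilon^2\log\kappa_\varepsilon\to-V$. This completes the proof of Theorem 3. ∎
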